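\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Compact Lie groups as subgroups and minimal submanifolds]{Compact Lie groups as subgroups of Einstein groups and as minimal submanifolds of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every left-invariant metric on a compact, connected Lie group is induced by a faithful representation into an orthogonal group with a left-invariant Einstein metric. Up to scale, one explicit sequence of Einstein metrics serves for all groups and all metrics. This answers a question of Jablonski. In a product of such Einstein groups, the subgroup can be made minimal. We also prove that every compact, connected Riemannian Lie group, and every compact, simply-connected homogeneous Riemannian manifold with positive Euler characteristic, is isometric to a minimal orbit in a compact symmetric space.
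\end{abstract}

\maketitle

Tamaru \cite{Tam} found Einstein solvmanifolds which are minimal submanifolds of symmetric spaces. Jablonski \cite{Jab} then combined the conclusions of the theorems of Ado and Nash: every Einstein solvmanifold is isometric to a subgroup of a group of triangular matrices with its symmetric metric.

The direct analogue for compact groups fails, since a bi-invariant metric restricts to a bi-invariant metric on each subgroup. This led to the following problem, posed in the introduction of \cite{Jab}.

\begin{question*}
Do the orthogonal groups carry some other natural metrics for which every compact Lie group with left-invariant metric occurs as a subgroup?
\end{question*}

We show that they do, and that the metrics can be taken to be Einstein. Throughout, $K$ is a compact, connected Lie group of positive dimension. As in \cite{Jab}, an \emph{isomorphic, isometric embedding} is an injective homomorphism which pulls one left-invariant metric back to the other.

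\begin{defin}\label{def: metric}
For $n\geq3$, write $Y\in\mathfrak{so}(n^2)$ as an $n\times n$ array of $n\times n$ blocks $Y_{ij}$. Let $g_n$ be the left-invariant metric on $SO(n^2)$ given by
\[
g_n(Y,Y)=\frac{z_n}2\sum_i\tr(Y_{ii}Y_{ii}^t)+\frac12\sum_{i\neq j}\tr(Y_{ij}Y_{ij}^t),
\qquad z_n=\frac{n-2}{n^2+n-2}.
\]
\end{defin}

These are among the naturally reductive Einstein metrics of Jensen and of D'Atri and Ziller \cite{Jen,DZ}.

\begin{thm}\label{thm: Einstein}
Let $g$ be any left-invariant metric on $K$, and let $\varepsilon>0$. There is $c>0$ such that, for all large $n$, there is an isomorphic, isometric embedding
\[
\phi:(K,g)\to(SO(n^2),c^{-1}g_n)
\]
whose mean curvature vector has length less than $\varepsilon$.
\end{thm}

If we allow a product of these groups, with independent scales, then the mean curvature can be removed altogether. Such a target still has parallel Ricci tensor, as does the triangular group used in \cite{Jab}.

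\begin{thm}\label{thm: minimal subgroup}
Let $g$ be any left-invariant metric on $K$. For all large $n$, there are $s_1,\dots,s_r>0$ and an isomorphic, isometric embedding
\[
\phi:(K,g)\to(SO(n^2),s_1g_n)\times\dots\times(SO(n^2),s_rg_n)
\]
whose image is a minimal submanifold.
\end{thm}

If we ask for an orbit instead of a subgroup, the target can be symmetric.

\begin{thm}\label{thm: symmetric}
Let $(M,g)$ be either
\begin{enumerate}
\item a compact, connected Lie group with any left-invariant metric, or
\item a compact, simply-connected homogeneous Riemannian manifold with $\chi(M)>0$.
\end{enumerate}
Then $(M,g)$ is isometric to a minimal orbit in a compact symmetric space. The latter can be taken to be a product of round spheres in case (1), and a product of round spheres and complex Grassmannians in case (2).
\end{thm}

Case (2) includes every invariant metric on every flag manifold.

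There are three classical predecessors. Moore \cite{Moo} embeds every compact homogeneous Riemannian manifold equivariantly and isometrically in Euclidean space, with no condition on the mean curvature. Hsiang \cite{Hsi} immerses every compact homogeneous space minimally in a sphere, but does not prescribe the metric. Takahashi \cite{Tak} obtains immersions which are both minimal and isometric for isotropy irreducible spaces, where the metric is unique up to scale. In Theorem \ref{thm: symmetric} the invariant metric is arbitrary. A single sphere would not suffice: only countably many similarity classes of flat $2$-tori immerse minimally in spheres \cite{Bry}.

Some ingredients of our proof are known. Summing representations and then adjusting scales is the method of \cite{Jab}, and convex cones of induced metrics appear in \cite{Moo}. Producing minimal immersions by convex separation from the derivatives of an eigenvalue is an idea of Nadirashvili \cite{Nad} and of El Soufi and Ilias \cite{EI}. Recovering a metric asymptotically from its heat kernel is due to B\'erard, Besson and Gallot \cite{BBG}. The main additional point here is that an arbitrary left-invariant metric is recovered \emph{exactly} from finitely many eigenfunctions, with room left to perturb the coefficients.

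\section{Preliminaries}

Representations are finite dimensional, and we use the same letter for a homomorphism and its derivative. We identify left-invariant metrics with inner products on the Lie algebra.

\subsection*{The metric on $SO(n^2)$}

Write $\R^{n^2}=U_1\oplus\dots\oplus U_n$ for the decomposition into blocks, and put $B(X,Y)=-\frac12\tr(XY)$. Let $\mathfrak p$ be the $B$-orthogonal complement of $\bigoplus\mathfrak{so}(U_i)$. With $z=z_n$, we have
\begin{equation}\label{eqn: P}
g_n(X,Y)=B(PX,Y),\qquad PX=zX+(1-z)X_{\mathfrak p}.
\end{equation}
The essential feature for us is that $z_n\to0$.

For completeness, we check that $g_n$ is Einstein. Let $E_{ij}=e_ie_j^t-e_je_i^t$ and $x_{ij}=g_n(E_{ij},E_{ij})\in\{z,1\}$. Conjugation by diagonal matrices with entries $\pm1$ is isometric, so $\Ric$ is diagonal in the basis $\{E_{ij}\}_{i<j}$. The standard formula \cite[7.38]{Bes} gives
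\[
2\Ric(E_{ij},E_{ij})=\sum_{k\neq i,j}\frac{x_{ij}^2-(x_{ik}-x_{jk})^2}{x_{ik}x_{jk}}.
\]
This equals $n-2+(n^2-n)z^2$ if $i$ and $j$ lie in the same block, and $n^2+2n-4-2(n-1)z$ otherwise. The metric is Einstein when the first number is $z$ times the second, that is, when
\[
(z-1)\big((n^2+n-2)z-(n-2)\big)=0.
\]

\subsection*{Harmonic homomorphisms}

The tension field $\tau$ of a map is the trace of its second fundamental form, and the map is harmonic if $\tau=0$. For an isometric immersion, $\tau$ is the mean curvature vector, which we do not divide by the dimension. Rescaling the target does not change $\tau$. A map into a product is harmonic exactly when its components are.

For a left-invariant metric and left-invariant fields, the Koszul formula gives $\ip{\nabla_YY,Z}=\ip{[Z,Y],Y}$. Let $\{X_i\}$ be a $g$-orthonormal basis of $\mathfrak k$. As $\tr\ad Z=0$, we have $\sum\nabla_{X_i}X_i=0$. Hence the Laplacian of $(K,g)$ is $\sum X_i^2$.

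Likewise, a homomorphism $\phi:(K,g)\to(SO(n^2),g_n)$ has tension $\tau=\sum\nabla_{Y_i}Y_i$, where $Y_i=\phi(X_i)$. Since $B$ is invariant and $[Y_i,Y_i]=0$, Eqn.~\eqref{eqn: P} gives
\begin{equation}\label{eqn: tension}
P\tau=\sum_i[Y_i,PY_i]=(1-z)\sum_i[Y_i,(Y_i)_{\mathfrak p}].
\end{equation}

\section{Decomposing a left-invariant metric}

The results on Lie groups all follow from one statement about the spectrum of $(K,g)$. For an orthogonal or unitary representation $\rho$ of $K$, put
\[
\Delta_\rho=\Delta^g_\rho=-\sum_i\rho(X_i)^2.
\]
This operator is self-adjoint and non-negative.

\begin{defin}
A \emph{marked representation} $(\rho,V,v)$ is a real orthogonal representation of $K$ together with a unit vector. To it we attach the forms
\[
\Phi_v(X,Y)=\ip{\rho(X)v,\rho(Y)v},\qquad B_\rho(X,Y)=-\tfrac12\tr\big(\rho(X)\rho(Y)\big)
\]
on $\mathfrak k$. We call $\Phi_v$ an \emph{eigenform} if $v$ is an eigenvector of $\Delta_\rho$. Let $\mathcal S$ be the linear span of all eigenforms.
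\end{defin}

If $\{e_k\}$ is an orthonormal basis of eigenvectors of $\Delta_\rho$, then
\begin{equation}\label{eqn: B in S}
B_\rho=\tfrac12\sum_k\Phi_{e_k}\in\mathcal S.
\end{equation}

\begin{thm}\label{thm: decomposition}
There are marked representations $(\rho_j,V_j,v_j)$, $1\leq j\leq r$, with $\Delta_{\rho_j}v_j=\lambda_jv_j$, such that
\begin{enumerate}
\item the eigenforms $\Phi_j=\Phi_{v_j}$ span $\mathcal S$,
\item $g=\sum t_j\Phi_j$ with every $t_j>0$, and
\item only the identity of $K$ fixes all the $v_j$.
\end{enumerate}
\end{thm}

\subsection{Strategy}
In Step 1 we prove Theorem \ref{thm: decomposition} by comparing the heat kernel of $g$ with that of a bi-invariant metric. In Step 2 we place a marked representation in $SO(n^2)$ so that the induced metric is $\Phi_v$, up to an error of order $z_n$. This homomorphism is harmonic when $v$ is an eigenvector. In Step 3 we cancel the error exactly, using the fact that it lies in $\mathcal S$.

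\subsection{Tactics}
Two simple constructions will be used.

\begin{example}\label{ex: sphere}
Suppose $\Delta_\rho v=\lambda v$. The map $f(k)=\rho(k)v$ into the unit sphere of $V$ induces the form $\Phi_v$. Its Laplacian is $-\lambda f$, which is normal to the sphere, so $f$ is harmonic.
\end{example}

\begin{example}\label{ex: tilt}
Given $(\rho,V,v)$ and $0<s<1$, add a trivial summand $\R e$ and take the unit vector $v(s)=\sqrt s\,v+\sqrt{1-s}\,e$. Then $\Phi_{v(s)}=s\Phi_v$. The underlying representation does not depend on $s$.
\end{example}

\section{Step 1: The cone of eigenforms}

A linear functional $a$ on the symmetric bilinear forms on $\mathfrak k$ can be written as $a(h)=\sum a^{ij}h(X_i,X_j)$, with $(a^{ij})$ real and symmetric. For a unitary representation $\pi$, put
\[
A_\pi=-\sum_{i,j}a^{ij}\pi(X_i)\pi(X_j).
\]

\begin{lemma}\label{lemma: heat}
Suppose that $a(g)\leq0$, and that $\tr(A_\pi\Pi)\geq0$ whenever $\pi$ is irreducible and $\Pi$ is the orthogonal projection onto an eigenspace of $\Delta^g_\pi$. Then $a(g)=0$, and $a$ vanishes on every $\Ad$-invariant symmetric form. In particular, $\tr A_\pi=0$ for every unitary representation $\pi$.
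\end{lemma}

\begin{proof}
Let $h$ be any inner product on $\mathfrak k$, and let $d=\dim K$. By the Peter--Weyl theorem, the heat kernel of $(K,h)$ based at $e$, relative to Haar probability measure, is
\[
p_t(k)=\sum_\pi(\dim\pi)\tr\big(\pi(k)e^{-t\Delta^h_\pi}\big).
\]
The sum is over the irreducible unitary representations, and converges with all derivatives for $t>0$. Put
\[
Z_h(t)=-\sum_{i,j}a^{ij}(X_iX_jp_t)(e)=\sum_\pi(\dim\pi)\tr\big(A_\pi e^{-t\Delta^h_\pi}\big).
\]

Let $\delta$ be the $h$-distance from $e$. Near $e$, there is an asymptotic expansion
\[
p_t\sim\vol(K,h)\,(4\pi t)^{-d/2}e^{-\delta^2/4t}(u_0+tu_1+\cdots),\qquad u_0(e)=1,
\]
which may be differentiated term by term \cite[Theorem 2.30]{BGV}. At $e$, the function $\delta^2$ has a critical point and $X_iX_j\delta^2=2h(X_i,X_j)$. Therefore
\begin{equation}\label{eqn: limit}
\lim_{t\to0}\,2t(4\pi t)^{d/2}Z_h(t)=\vol(K,h)\,a(h).
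\end{equation}

Now let $h$ be $\Ad$-invariant, scaled so that $h\leq g$. Diagonalizing $h$ with respect to $g$ shows that $\Delta^g_\pi\leq\Delta^h_\pi$. By Schur's lemma, $\Delta^h_\pi$ is a scalar $c_\pi$ when $\pi$ is irreducible. So each eigenvalue $\lambda$ of $\Delta^g_\pi$ is at most $c_\pi$. If $\Pi_\lambda$ is the corresponding projection, our hypothesis gives
\[
0\leq e^{-tc_\pi}\tr(A_\pi\Pi_\lambda)\leq e^{-t\lambda}\tr(A_\pi\Pi_\lambda).
\]
Multiplying by $\dim\pi$ and summing, we obtain $0\leq Z_h(t)\leq Z_g(t)$. By Eqn.~\eqref{eqn: limit},
\[
0\leq\vol(K,h)\,a(h)\leq\vol(K,g)\,a(g)\leq0.
\]
Thus $a(g)=a(h)=0$. Every invariant symmetric form is a difference of two invariant inner products, so $a$ vanishes on all of them. Finally, $\tr A_\pi$ is the value of $a$ on the invariant form $-\tr(\pi(X)\pi(Y))$.
\end{proof}

We now prove Theorem \ref{thm: decomposition}. Let $\mathcal C$ be the convex cone of finite, non-negative combinations of eigenforms. We claim that $g$ lies in the interior of $\mathcal C$ relative to $\mathcal S$; in particular, $g\in\mathcal S$.

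Suppose not. Two convex sets with disjoint relative interiors are separated by a hyperplane which does not contain both \cite[Theorem 11.3]{Roc}. Apply this to $\mathcal C$ and $\{g\}$. As $\mathcal C$ is a cone, we obtain a functional $a$ with
\begin{equation}\label{eqn: separation}
a\geq0\text{ on }\mathcal C,\qquad a(g)\leq0,\qquad a\not\equiv0\text{ on }\mathcal C\cup\{g\}.
\end{equation}

A unitary representation $\pi$ is also a real orthogonal one. For a unit eigenvector $v$ of $\Delta_\pi$ we therefore have $\ip{A_\pi v,v}=a(\Phi_v)\geq0$. So Lemma \ref{lemma: heat} applies, and gives $a(g)=0$ and $a(B_\rho)=0$ for every $\rho$.

Any unit eigenvector $v$ of $\Delta_\rho$ belongs to an orthonormal basis of eigenvectors. By Eqn.~\eqref{eqn: B in S}, the number $a(\Phi_v)$ is then one of several non-negative numbers with sum zero. Hence $a$ vanishes on $\mathcal C$. This contradicts \eqref{eqn: separation} and proves the claim.

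Choose finitely many eigenforms $\Phi_1,\dots,\Phi_q$ which span $\mathcal S$. Include among them those coming from an orthonormal basis of eigenvectors of a faithful representation, so that (3) holds. By the claim,
\[
g-\eta(\Phi_1+\dots+\Phi_q)\in\mathcal C
\]
for small $\eta>0$. Write this element as a positive combination of eigenforms and append those to the list. This proves Theorem \ref{thm: decomposition}.

Case (1) of Theorem \ref{thm: symmetric} follows at once. The map
\[
k\mapsto\big(\sqrt{t_1}\,\rho_1(k)v_1,\dots,\sqrt{t_r}\,\rho_r(k)v_r\big)
\]
into a product of spheres is equivariant and injective. It induces $g$, and is harmonic by Example \ref{ex: sphere}. Its image is therefore a minimal orbit. Components which are constant may be omitted.

\section{Step 2: Placing representations across the blocks}

\begin{lemma}\label{lemma: blocks}
Let $(\sigma_k,W_k,u_k)$, $1\leq k\leq R$, be marked representations, and let $\sigma=\bigoplus\sigma_k$. Suppose $n\geq3$, $n\geq2R$, and $n\geq\dim W_k$ for all $k$. Then there is a homomorphism $\phi:K\to SO(n^2)$, equivalent to $\sigma$ plus a trivial representation, with
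\begin{equation}\label{eqn: pullback}
\phi^*g_n=z_nB_\sigma+(1-z_n)\sum_k\Phi_{u_k}.
\end{equation}
As a map $(K,g)\to(SO(n^2),g_n)$, it has tension satisfying
\begin{equation}\label{eqn: norm of tension}
g_n(\tau,\tau)=(1-z_n)^2\sum_k|w_k|^2,
\end{equation}
where $w_k$ is the component of $\Delta_{\sigma_k}u_k$ orthogonal to $u_k$.
\end{lemma}

\begin{proof}
Embed $W_k$ isometrically in $\R^{n^2}$, sending the hyperplane $u_k^\perp$ into $U_{2k-1}$ and the vector $u_k$ into $U_{2k}$. The images are mutually orthogonal. Let $K$ act by $\sigma_k$ on $W_k$, and trivially on the orthogonal complement of their sum. As $K$ is connected, this defines a homomorphism $\phi$ into $SO(n^2)$.

The summands occupy disjoint pairs of blocks, so it is enough to compute with one of them. We drop the index $k$. Let $Y=\phi(X)$ and $q=uu^t$. Since $Y$ is skew, $qYq=0$, and so
\[
Y=(1-q)Y(1-q)+(Yq+qY).
\]
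The first term is supported in one block, and the second lies in $\mathfrak p$. Thus
\[
Y_{\mathfrak p}=Yq+qY=(Yu)u^t-u(Yu)^t,\qquad B(Y_{\mathfrak p},Y_{\mathfrak p})=|Yu|^2.
\]
Together with Eqn.~\eqref{eqn: P}, this proves \eqref{eqn: pullback}.

Next, $[Y,Y_{\mathfrak p}]=Y^2q-qY^2$. Summing over $Y_i=\phi(X_i)$ gives
\[
\sum_i[Y_i,(Y_i)_{\mathfrak p}]=q\Delta_\sigma-\Delta_\sigma q=uw^t-wu^t.
\]
This matrix lies in $\mathfrak p$, where $P$ is the identity, and has length $|w|$. Now \eqref{eqn: norm of tension} follows from Eqn.~\eqref{eqn: tension}.
\end{proof}

\section{Step 3: Cancelling the error}

Fix the data $(\rho_j,V_j,v_j)$, $\lambda_j$, $\Phi_j$, $t_j$ of Theorem \ref{thm: decomposition}. These do not depend on $n$. Note that $\bigoplus\rho_j$ is faithful.

\subsection*{Proof of Theorem \ref{thm: minimal subgroup}}
For large $n$, apply Lemma \ref{lemma: blocks} to each $(\rho_j,V_j,v_j)$ separately. Since $v_j$ is an eigenvector, we obtain harmonic homomorphisms $\phi_j:K\to SO(n^2)$.

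By Eqn.~\eqref{eqn: B in S}, there is a real matrix $b=(b_{ij})$ with $B_{\rho_j}=\sum_ib_{ij}\Phi_i$. Define $s\in\R^r$ by
\[
\big((1-z_n)I+z_nb\big)s=t,\qquad t=(t_1,\dots,t_r).
\]
As $z_n\to0$, this is solvable for large $n$ and $s\to t$. So all the $s_j$ are positive for large $n$. By Eqn.~\eqref{eqn: pullback},
\[
\sum_js_j\,\phi_j^*g_n=\sum_it_i\Phi_i=g.
\]
Thus $\phi=(\phi_1,\dots,\phi_r)$ is an injective homomorphism which is isometric and harmonic. Its image is minimal. \qed

\subsection*{Proof of Theorem \ref{thm: Einstein}}
With only one factor, we cannot choose the weights by rescaling. We produce most of each weight by repeating $\rho_j$, and the bounded remainder by Example \ref{ex: tilt}.

Choose $c$ so large that $ct_j\geq1$ for all $j$ and $2\sum\lambda_j^2<c\,\varepsilon^2$. Put $N_j=\lfloor ct_j-\frac12\rfloor$, so that
\[
\tfrac12\leq ct_j-N_j<\tfrac32.
\]
Let $s_1,\dots,s_r\in(0,1)$ be parameters. Form the list of marked representations which contains, for each $j$,
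\begin{itemize}
\item $N_j$ copies of $V_j$, marked by $v_j$, and
\item two copies of $V_j\oplus\R$, marked by $v_j(s_j)$.
\end{itemize}
Their sum $\sigma$ is faithful, and depends neither on the $s_j$ nor on $n$. By Eqn.~\eqref{eqn: B in S}, we may write $B_\sigma=\sum b_j\Phi_j$.

For large $n$, Lemma \ref{lemma: blocks} gives an injective homomorphism $\phi$ with
\[
\phi^*g_n=\sum_j\big(z_nb_j+(1-z_n)(N_j+2s_j)\big)\Phi_j.
\]
We take
\[
s_j=\frac12\left(\frac{ct_j-z_nb_j}{1-z_n}-N_j\right).
\]
As $n\to\infty$, this tends to $\frac12(ct_j-N_j)\in[\frac14,\frac34)$. So $s_j\in(0,1)$ for large $n$, and then $\phi^*g_n=cg$.

The summands marked by the eigenvectors $v_j$ contribute nothing to \eqref{eqn: norm of tension}. Each summand marked by $v_j(s_j)$ contributes at most $\lambda_j^2$. Hence the mean curvature vector of $\phi(K)$ in $(SO(n^2),c^{-1}g_n)$ has squared length
\[
c^{-1}g_n(\tau,\tau)\leq\frac2c\sum_j\lambda_j^2<\varepsilon^2.
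\]
This proves the theorem. \qed

\section{Beyond Lie groups}

It remains to prove case (2) of Theorem \ref{thm: symmetric}. Write $M=K/L$, where $K$ is the identity component of the isometry group. Let $\mathfrak k=\mathfrak l\oplus\mathfrak m$ be an $\Ad(L)$-invariant decomposition. In this section, $\{X_i\}$ denotes a $g$-orthonormal basis of $\mathfrak m$.

Functions on $M$ see only the $L$-fixed vectors of a representation, whereas Step 1 used a trace over the whole representation. We reach the remaining vectors by means of maps to Grassmannians.

Since $M$ is simply-connected, $L$ is connected. Since $\chi(M)>0$, it has maximal rank \cite{HS}. A closed, connected subgroup of maximal rank is the identity component of the centralizer of its own center \cite{BdS}. Consequently,
\begin{equation}\label{eqn: center}
\text{the center $C$ of $L$ fixes no non-zero vector of $\mathfrak m$.}
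\end{equation}

For a unitary representation $(\pi,V)$ of $K$, the operator $D_\pi=-\sum\pi(X_i)^2$ commutes with $\pi(L)$. Call a complex subspace $W\subset V$ \emph{elementary} if it is an irreducible $L$-submodule contained in an eigenspace of $D_\pi$. Every elementary subspace is part of an orthogonal decomposition of $V$ into elementary subspaces.

We regard a Grassmannian of $V$ as a set of orthogonal projections. Its symmetric metric is induced by the inner product $\frac12\tr(ST)$ on Hermitian operators.

\begin{lemma}\label{lemma: Grassmannian}
Let $p$ be the projection onto an elementary subspace $W$. The equivariant map $F(kL)=\pi(k)p\,\pi(k)^{-1}$ from $(M,g)$ to the Grassmannian is harmonic. It induces on $\mathfrak m$ the form
\[
\Phi_W(X,Y)=-\operatorname{Re}\tr\big(p\,\pi(X)\pi(Y)\big).
\]
\end{lemma}

\begin{proof}
By Schur's lemma, $C$ acts on $W$ by scalars. So $p\,\pi(\Ad_\gamma X)p=p\,\pi(X)p$ for $\gamma\in C$. Averaging over $C$ and using \eqref{eqn: center}, we find
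\begin{equation}\label{eqn: no current}
p\,\pi(X)p=0\quad\text{for }X\in\mathfrak m.
\end{equation}
It follows that $\frac12\tr([\pi(X),p]^2)=-\tr(p\,\pi(X)^2)$, which gives the induced form.

Put $Y_i=\pi(X_i)$, and let $\lambda$ be the eigenvalue of $D_\pi$ on $W$. As $K$ is unimodular, the Laplacian of $M$ acts on functions lifted to $K$ as $\sum X_i^2$. At the base point, the Laplacian of $F$ is therefore
\[
\sum_i[Y_i,[Y_i,p]]=-2\lambda p-2\sum_iY_ipY_i.
\]
By \eqref{eqn: no current}, this commutes with $p$. The Hermitian operators commuting with $p$ form the normal space of the Grassmannian at $p$. So the tension vanishes at the base point, and everywhere by equivariance.
\end{proof}

Let $\mathcal C'$ be the convex cone generated by all the $\Phi_W$. We claim that $g$ lies in its relative interior. If not, there is a functional $a$ on the symmetric forms on $\mathfrak m$ satisfying \eqref{eqn: separation}, with $\mathcal C'$ in place of $\mathcal C$. We apply $a$ to forms on $\mathfrak k$ by restricting them to $\mathfrak m$. In the notation of Step 1, we then have $a(\Phi_W)=\tr(A_\pi p)$.

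Extend $g$ to an inner product $\tilde g$ on $\mathfrak k$ which is $\Ad(L)$-invariant and has $\mathfrak l\perp\mathfrak m$. Then $a(\tilde g)=a(g)\leq0$. The operator $\Delta^{\tilde g}_\pi$ is the sum of $D_\pi$ and a Casimir operator of $L$, so it is scalar on each elementary subspace. Hence each of its eigenspaces is an orthogonal sum of elementary subspaces.

Lemma \ref{lemma: heat} thus applies to $\tilde g$, and gives $a(g)=0$ and $\tr A_\pi=0$ for all $\pi$. Decomposing $V$ into elementary subspaces expresses $\tr A_\pi$ as a sum of non-negative numbers $a(\Phi_W)$. So all of these vanish. This contradicts \eqref{eqn: separation} and proves the claim.

To obtain an embedding, choose an orthogonal representation $\rho$ and a vector whose stabilizer is exactly $L$ \cite{Mos}. Its non-zero components in the eigenspaces of $D_\rho$ are $L$-fixed. Normalize them to unit vectors $v_1,\dots,v_q$, whose common stabilizer is $L$. As in Example \ref{ex: sphere}, the maps $kL\mapsto\rho(k)v_j$ are harmonic maps into spheres. They induce the forms $\Phi_{\mathbb Cv_j}\in\mathcal C'$.

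By the claim, for small $\eta>0$ there are finitely many elementary subspaces $W_k$ and numbers $t_k>0$ with
\[
g=\eta\sum_j\Phi_{\mathbb Cv_j}+\sum_kt_k\Phi_{W_k}.
\]
Take the product of the corresponding maps to spheres and Grassmannians, and multiply the metric on each factor by its coefficient. The resulting map is equivariant, injective, isometric and harmonic. This completes the proof of Theorem \ref{thm: symmetric}.

\section{Final thoughts}

In Theorem \ref{thm: Einstein}, the integer $n$ must depend on the metric and not only on the group. Indeed, $z_nB\leq g_n\leq B$, so a metric induced from $g_n$ lies between $z_n$ times a bi-invariant metric and that bi-invariant metric. For the same reason, no finite list of compact Riemannian Lie groups contains every left-invariant metric on $SU(2)$, even up to scale.

Two natural strengthenings of our results are not proved here.

\begin{question}
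Is every compact Riemannian Lie group a minimal subgroup of a compact Einstein Lie group?
\end{question}

Theorem \ref{thm: Einstein} gives an Einstein target and arbitrarily small mean curvature. Theorem \ref{thm: minimal subgroup} gives zero mean curvature, but its factors generally have different Einstein constants.

\begin{question}
Does Theorem \ref{thm: symmetric} hold for every compact homogeneous Riemannian manifold?
\end{question}

The hypotheses in case (2) were used only to obtain Eqn.~\eqref{eqn: no current}. Without that identity, the harmonic map equation for $F$ is no longer a linear eigenvalue problem.

\begin{thebibliography}{BGV}

\bibitem[BBG]{BBG} P. B\'erard, G. Besson and S. Gallot, \emph{Embedding Riemannian manifolds by their heat kernel}, Geom. Funct. Anal. \textbf{4} (1994), 373--398.

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

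\bibitem[Bes]{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BdS]{BdS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.

\bibitem[Bry]{Bry} R. L. Bryant, \emph{Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. \textbf{290} (1985), 259--271.

\bibitem[DZ]{DZ} J. E. D'Atri and W. Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. \textbf{18} (1979), no. 215.

\bibitem[EI]{EI} A. El Soufi and S. Ilias, \emph{Laplacian eigenvalue functionals and metric deformations on compact manifolds}, J. Geom. Phys. \textbf{58} (2008), 89--104.

\bibitem[HS]{HS} H. Hopf and H. Samelson, \emph{Ein Satz \"uber die Wirkungsr\"aume geschlossener Liescher Gruppen}, Comment. Math. Helv. \textbf{13} (1941), 240--251.

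\bibitem[Hsi]{Hsi} W.-Y. Hsiang, \emph{On the compact homogeneous minimal submanifolds}, Proc. Nat. Acad. Sci. U.S.A. \textbf{56} (1966), 5--6.

\bibitem[Jab]{Jab} M. Jablonski, \emph{Einstein solvmanifolds as submanifolds of symmetric spaces}, arXiv:1810.11077.

\bibitem[Jen]{Jen} G. R. Jensen, \emph{Einstein metrics on principal fibre bundles}, J. Differential Geom. \textbf{8} (1973), 599--614.

\bibitem[Moo]{Moo} J. D. Moore, \emph{Equivariant embeddings of Riemannian homogeneous spaces}, Indiana Univ. Math. J. \textbf{25} (1976), 271--279.

\bibitem[Mos]{Mos} G. D. Mostow, \emph{Equivariant embeddings in Euclidean space}, Ann. of Math. \textbf{65} (1957), 432--446.

\bibitem[Nad]{Nad} N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 877--897.

\bibitem[Roc]{Roc} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

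\bibitem[Tak]{Tak} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{18} (1966), 380--385.

\bibitem[Tam]{Tam} H. Tamaru, \emph{Parabolic subgroups of semisimple Lie groups and Einstein solvmanifolds}, Math. Ann. \textbf{351} (2011), 51--66.

\end{thebibliography}

\end{document}
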